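\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Irreducibility and Linear Diameter\\
for the Balanced Up-Down Walk on Simple Grid Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Balanced Up-Down (BUD) walk is a Markov chain for sampling districting plans. It changes a spanning tree one edge at a time, visiting only trees that can be cut into pieces of prescribed sizes. Akitaya, Cannon, Herschlag, Schoenbach, Tapp, and Tucker-Foltz proved that, for two pieces of any sizes, the walk is irreducible and has diameter $O(n)$ on every $n$-vertex region of the square grid bounded by a cycle.

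We give a short, self-contained proof of this theorem, including the linear bound. A single rule, repeated, both untangles the two districts and carries them around the boundary. After at most two laps, one district is an ideal of a fixed partial order, and ideals of equal size are joined greedily.
\end{abstract}

\section{Introduction}\label{sec:intro}

A districting plan can be modeled as a partition of a graph into connected parts of prescribed sizes. A common way to judge a plan is to compare it with random plans produced by a Markov chain. It then matters whether the chain is \emph{irreducible}, that is, whether every state can be reached from every other.

\subsection{Existing sampling methods and their guarantees}

The ReCom chain~\cite{DDS} repeatedly redraws two adjacent districts. It is known to be irreducible in a few special settings~\cite{Cannon,EJV}, and it can fail to be irreducible even on rectangular grids~\cite{TF}. The Up-Down walk on forests mixes rapidly~\cite{ALOVV,CLLV}, but it does not control the sizes of the parts. The Cycle Walk~\cite{DHM} keeps a forest balanced while replacing one or two edges at a time.

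\subsection{The BUD walk}

The BUD walk, suggested in~\cite{DHM} and developed by Akitaya et al.~\cite{BUD}, restricts the Up-Down walk on spanning trees to the trees that admit a balanced split. The principal irreducibility theorem of~\cite{BUD}, Theorem~4.2 there, says that for two districts on a simple grid graph the walk is irreducible with linear diameter.

The proof in~\cite{BUD} is the only one we know. It passes through ten auxiliary statements. After bringing both districts to the boundary, it builds a graph of column components, determines its structure, and eliminates its ``sandwiched'' leaves in two stages. The second stage examines six shapes of the boundary, several with subcases, and then some exceptional positions. Three further stages align the result with the target.

\subsection{Our contributions}

We reprove that theorem in full as Theorem~\ref{thm:main}; the other results of~\cite{BUD} are not considered here. There are two simplifications. First, we measure progress against one fixed spanning subgraph, a cycle with disjoint ears. Elimination and rotation then become a single step (Lemma~\ref{lem:round}), which needs no column-component graph and never looks at the shape of the boundary. Second, the final alignment becomes a greedy argument about ideals of a partial order. The only outside input is elementary plane topology, in the form of the Jordan curve theorem.

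Several ingredients come from earlier work, and we prove them where they are used. The two moves of Section~\ref{sec:moves} are those of the Cycle Walk~\cite{DHM}, and their simulation by BUD steps appears in~\cite[Lemmas~3.3 and~4.4, Claim~4.5]{BUD}. Also from~\cite{BUD} are stripes, the recoloring of a hanging column half at a time, the idea of rotating the districts along the boundary, and the farthest-vertex argument in Lemma~\ref{lem:boundary}. Trading two arms until one runs out occurs earlier in Cannon's Unwinding Lemma~\cite{Cannon}. Our partial order is a form of the classical $st$-numbering~\cite{LEC}.

\section{Technical overview and proof preview}\label{sec:overview}

\subsection{Preliminaries and the BUD walk}

Let $G$ be a connected graph on $n=a+b$ vertices, where $a,b\geq 1$. A vertex set $S$ is \emph{connected} if the induced subgraph $G[S]$ is nonempty and connected. We write $S+v$ and $S-v$ for adding and removing one element.

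\begin{definition}
Let $B_2^{a,b}(G)$ be the set of spanning trees of $G$ in which some edge separates $a$ vertices from the other $b$. A step of the \emph{BUD walk} on this set adds a uniformly random non-tree edge. It then deletes an edge of the resulting cycle, chosen uniformly subject to the new tree lying in $B_2^{a,b}(G)$.
\end{definition}

Thus two distinct members of $B_2^{a,b}(G)$ are one step apart, in either direction, exactly when they differ by the replacement of one edge.

We use the \emph{exchange property} of spanning trees: any spanning tree $T$ of a graph can be turned into any other, $T'$, by $|T\setminus T'|$ such replacements. Indeed, one can always add an edge of $T'\setminus T$ and delete an edge of the new cycle that is not in $T'$.

\subsection{Irreducibility}

Color the districts red and blue, and give each a spanning tree. The \emph{frame} consists of the boundary cycle and the vertical edges at interior vertices. Once both colors meet the boundary, each occupies an arc of it.

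In each round, each color offers a path to the other. If its tree has edges outside the frame, it offers a path that hangs from one such edge. If not, it offers the first vertex of its arc, along with whatever hangs from that vertex. The shorter offer is paid for with part of the longer one, in $O(1)$ steps. Hence every round removes a non-frame edge or moves an arc forward. After a full lap, both trees lie in the frame. We stop when the red arc starts at a prescribed vertex, at which point the red set is an ideal of an order depending only on $G$ and that vertex.

\section{BUD moves on forests}\label{sec:moves}

A \emph{state} is a spanning forest $F$ of $G$ consisting of a red tree with $a$ vertices and a blue tree with $b$ vertices. We denote their vertex sets by $A$ and $B$. A \emph{completion} of $F$ is a tree obtained by adding a red--blue edge, so $B_2^{a,b}(G)$ is the set of all completions of states. Deleting an edge from the red or blue tree leaves two components. Each is called a \emph{branch}, and the deleted edge is its \emph{stem}. We use two kinds of \emph{moves}, both reversible.
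\begin{itemize}
\item An \emph{exchange} replaces one edge of the red or blue tree, leaving a tree on the same vertices.
\item A \emph{swap} takes a red branch $X$ and a blue branch $Y$ with $|X|=|Y|$. It deletes their stems $e,e'$, and adds an edge $f$ from $X$ to $B\setminus Y$ and an edge $f'$ from $Y$ to $A\setminus X$. Thus $X$ turns blue and $Y$ turns red.
\end{itemize}

\begin{lemma}\label{lem:simulate}
If $m$ moves lead from $F$ to $F'$, then at most $2m+1$ BUD steps lead from any completion of $F$ to any completion of $F'$.
\end{lemma}

\begin{proof}
Two completions of one state are at most one step apart. It remains to see that states one move apart have completions one step apart. For an exchange, complete both with the same edge. For a swap, complete the old state $F$ with $f$ and the new state with $e$. The resulting trees are $F+f$ and $F+f-e'+f'$.
\end{proof}

\begin{lemma}\label{lem:trade}
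Suppose $G$ has maximum degree at most four. Let $u\in A$ and $v\in B$ be such that $A-u$, $B-v$, $A-u+v$, and $B-v+u$ are connected. Then at most seven moves lead to a state with red set $A-u+v$.
\end{lemma}

\begin{proof}
Delete all but one of the tree edges at $u$, and reconnect the red tree using edges of $G[A-u]$. By the exchange property, this makes $u$ a leaf in at most three exchanges. Do the same for $v$, and swap $\{u\}$ with $\{v\}$.
\end{proof}

We call this operation \emph{trading} $u$ for $v$.

\section{Irreducibility for simple grid graphs}\label{sec:irreducibility}

\begin{definition}
A \emph{simple grid graph} $G$ consists of the vertices and edges of the lattice $\Z^2$ that lie in the closed disc bounded by a lattice cycle $C$. Vertices of $G$ not on $C$ are \emph{interior}.
\end{definition}

\begin{theorem}[Akitaya et al.~\cite{BUD}]\label{thm:main}
Let $G$ be a simple grid graph on $n=a+b$ vertices, where $a,b\geq1$. The BUD walk on $B_2^{a,b}(G)$ is irreducible, and its diameter is $O(n)$.
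\end{theorem}

Our proof gives diameter at most $160n$. If $\min\{a,b\}=1$, then every spanning tree lies in $B_2^{a,b}(G)$, because it has a leaf, and the exchange property proves the theorem. From now on, $a,b\geq2$.

The four unit squares at an interior vertex lie inside $C$, so all four of its lattice edges belong to $G$. Walking up and down from an interior vertex until first meeting $C$ gives a vertical path, called a \emph{stripe}. Its two ends lie on $C$ and are distinct and nonadjacent. Different stripes are disjoint: a shared end would have interior neighbors above and below, so all four squares at it would be inside $C$, which is impossible for a vertex of $C$.

The \emph{frame} $H$ is the union of $C$ and the stripes. It spans $G$ and is a cycle with ears attached, so $G$ is $2$-connected. An edge of a state is \emph{loose} if it is not in $H$.

\subsection{Reaching the boundary}

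\begin{lemma}\label{lem:boundary}
From any state, at most $7n$ moves lead to a state in which both colors meet $C$.
\end{lemma}

\begin{proof}
By symmetry, suppose $C$ is entirely blue. Let $r$ be a highest red vertex and $v$ the vertex directly above it. The only red neighbor of $v$ is $r$. From any other neighbor of $v$, walking straight up reaches the connected blue set $C-v$ within $B-v$. Hence $B-v$ is connected.

Among the red vertices with a blue neighbor, let $u$ be farthest from $r$ in $G[A]$. Since $G-r$ is connected and $a\geq2$, we have $u\neq r$. Also $A-u$ is connected. Otherwise, since $G-u$ is connected, a component of $G[A-u]$ missing $r$ would contain a vertex with a blue neighbor, and that vertex would be farther from $r$ than $u$ is.

Now $v$ is adjacent to $r\in A-u$, and $u$ has a blue neighbor, which cannot be $v$. So we can trade $u$ for $v$. This raises the greatest height of a red vertex by one. After at most $n$ such trades, exactly one vertex of $C$ is red.
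\end{proof}

\subsection{Rotating the districts}

When both colors meet $C$, each occupies an arc of it. Otherwise a red path and a blue path in the disc would join interleaved pairs of points of $C$, and would have to meet. Fix a direction around $C$, and write $y^-$ and $y^+$ for the predecessor and successor of $y\in C$. The first vertex of a color's arc is its \emph{tail}.

\begin{lemma}\label{lem:round}
Suppose both colors meet $C$ in the state $F$. Then at most five moves lead to a state in which both colors still meet $C$, and
\begin{enumerate}[label=(\alph*),nosep]
\item neither tree has more loose edges than before;
\item each tail has stayed fixed or advanced to its successor, and it has advanced only if its tree has no loose edges;
\item a tail has advanced or the number of loose edges has dropped.
\end{enumerate}
\end{lemma}

\begin{proof}
If a loose edge can be exchanged for an edge of $H$, we are done. Otherwise the ends of every monochromatic edge of $H$ are joined in $F\cap H$, so
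\begin{equation}\label{eq:components}
\text{the components of $F\cap H$ have the same vertex sets as those of $H[A]$ and $H[B]$.}
\end{equation}
Let $y$ be the red tail. We choose a red path $L$ in $F\cap H$ by the first rule that applies.
\begin{enumerate}[label=(\roman*)]
\item If the red tree has a loose edge, take one farthest from $y$ in that tree, and let $L$ be the branch beyond it. By~\eqref{eq:components}, $L$ is a component of $H[A]$. It misses $y$, so it misses the whole red arc. Hence $L$ is a segment of a stripe, with blue vertices of that stripe directly above and below it.
\item If $y$ is an end of an entirely red stripe, let $L=\{y\}$. The two red neighbors of $y$ in $H$ are joined in $H[A-y]$, along this stripe and the red arc. So at most one exchange within $H$ makes $y$ a leaf, and we perform it.
\item Otherwise let $L$ be the maximal red segment starting at $y$ of the stripe containing $y$, or $\{y\}$ if there is no such stripe. The only edge of $H[A]$ that can leave $L$ is $yy^+$. Hence either $L=A$, or $L$ is a branch with stem $yy^+$.
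\end{enumerate}
Under every rule, each end of $L$ has a blue neighbor in $H$: this is $y^-$ if the end is $y$, and the next vertex of the stripe otherwise. Choose a blue path $L'$ by the same rules.

Suppose first that $L=A$; the case $L'=B$ is symmetric. Then $H[B]$ is connected, so by~\eqref{eq:components} the blue tree has no loose edges. Its tail $y^+$ is not on the stripe of $y$, so any stripe containing $y^+$ is entirely blue. Thus $L'=\{y^+\}$ is a leaf. Swap it with the end of $L$ other than $y$, reattaching both by edges of $H$. The blue tail advances, and we are done.

We may now assume that $L$ and $L'$ are branches. If one of them contains a tail, then the successor of that tail has the same color and lies outside $L\cup L'$. In particular, no edge of $C$ joins $L$ to $L'$. It suffices to achieve the following in three moves:
\begin{quote}
\emph{recolor all of $L$ or all of $L'$, recolor nothing outside $L\cup L'$, and finish with no new loose edge.}
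\end{quote}
Indeed, every loose edge has an end outside $L\cup L'$, so it cannot change trees, which gives~(a). The only vertices of $C$ that can change color are tails chosen under (ii) or (iii), and their successors keep their colors. This gives~(b) and keeps both colors on $C$. Finally, the fully recolored path either contained a tail or has lost its loose stem, which gives~(c).

\medskip\noindent\textbf{Case 1: no edge of $H$ joins $L$ to $L'$.}
Let $w\in L$ be the end of its stem. We divide $L$ into at most two \emph{arms}. If $w$ is an end of $L$, the only arm is $L$. Otherwise the first arm is one component of $L-w$, and the second is the rest of $L$. Divide $L'$ in the same way. We use up the arms of each path in order. The \emph{tip} of an arm is its vertex farthest from the stem, so any segment of the current arm that contains its tip is a branch.

Swap the shorter of the two current arms with the equally long tip segment of the other. Reattach each tip by an edge of $H$ to an oppositely colored vertex outside $L\cup L'$; such a vertex exists by the case hypothesis. Remove the recolored vertices from $L$ and $L'$. If part of an arm remains, its new tip is adjacent in $H$ to a vertex just recolored, so the step can be repeated. Each swap uses up an arm, so after at most three swaps one of the two paths is fully recolored.

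\medskip\noindent\textbf{Case 2: an edge $hh'$ of a stripe joins $h\in L$ to $h'\in L'$.}
The two paths then lie end to end in this stripe. The outer end of $L$ has an edge $f\in H$ to $B\setminus L'$, and the outer end of $L'$ has an edge $f'\in H$ to $A\setminus L$. If $|L|=|L'|$, swap the two paths using $f$ and $f'$. Otherwise assume by symmetry that $|L|>|L'|$. Then $h$ is interior, with one vertical neighbor in $L$ and the other in $L'$.

We claim that $h$ has a red horizontal neighbor. If not, both its horizontal neighbors lie in the connected set $B\setminus L'$, so some cycle $Z$ within $(B\setminus L')+h$ passes horizontally through $h$. Moreover $h$ has only one red neighbor, so $A-h$ is connected, and because of $f'$ so is $(A-h)\cup L'$. This set avoids $Z$. Yet it contains both vertical neighbors of $h$, which lie on opposite sides of $Z$, a contradiction.

Exchange the stem of $L$ for a red horizontal edge $e$ at $h$, unless it already is one. Swap $L'$ with the outermost $|L'|$ vertices of $L$, using $f$ and $f'$. Both $h$ and $h'$ are now red, and we finish by exchanging $e$ for $hh'$. The only new edges are $f$, $f'$, and $hh'$, which all lie in $H$.
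\end{proof}

\subsection{Joining ideals}

Fix a numbering $x_1,\dots,x_\ell$ of $C$ in the chosen direction. Orient the path $x_1\to\cdots\to x_\ell$, and orient each stripe from its lower-numbered end to its higher-numbered end. There are no directed cycles, so reachability is a partial order on $V(G)$, with least element $x_1$ and greatest element $x_\ell$. An \emph{ideal} is a downward closed set. A nonempty ideal is connected, since it contains a directed path from $x_1$ to each of its vertices. Likewise, the complement of a proper ideal is connected.

\begin{lemma}\label{lem:ideal}
If both colors meet $C$, then at most $30n$ moves lead to a state whose red set is an ideal.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:round} repeatedly, and let $p$ and $q$ count the advances of the red and blue tails. Stop as soon as $p\geq\ell$ and the red tail is $x_1$; thus $p<2\ell$ throughout. The size of the red arc changes by $q-p$ and stays between $1$ and $\ell-1$, so $|p-q|<\ell$ and $q<3\ell$. There are fewer than $n$ loose edges initially. By (a) and~(c), we therefore stop within $n+5\ell\leq6n$ applications, or $30n$ moves.

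At that time $q>p-\ell\geq0$, so both tails have advanced. By (a) and~(b), both trees lie in $H$. Since both trees meet $C$, every maximal monochromatic segment of a stripe contains an end of that stripe. So each stripe is monochromatic or changes color exactly once. The red arc is $x_1,\dots,x_j$ for some $j$, so a stripe that changes color is directed from its red end to its blue end. Hence no edge is directed from blue to red, and $A$ is an ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write two given trees of $B_2^{a,b}(G)$ as completions of states. By Lemmas~\ref{lem:boundary} and~\ref{lem:ideal}, at most $37n$ moves on each state make their red sets ideals $A$ and $A'$.

If $A\neq A'$, take $u$ maximal in $A\setminus A'$ and $v$ minimal in $A'\setminus A$. Since $A'$ is an ideal, $u$ is maximal in $A$, and everything strictly below $v$ lies in $A\cap A'$. So $A-u$, $A+v$, and $A-u+v$ are ideals, and they are nonempty and proper because $a,b\geq2$. These sets and their complements are therefore connected, and we can trade $u$ for $v$. The new red set is an ideal that shares one more vertex with $A'$. As $|A\setminus A'|\leq n/2$, the red sets agree after at most $7n/2$ moves. At most $n$ exchanges then make the states equal.

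Reversing the moves made on the second state, we have joined the original states by fewer than $79n$ moves. By Lemma~\ref{lem:simulate}, the given trees are at most $160n$ BUD steps apart.
\end{proof}

\end{document}
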